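\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\cg}{\langle g\rangle}

\title[The delocalized eta invariant at infinity]{A short proof of the formula for the delocalized eta invariant at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the formula of Chen, Liu, Wang and Yu
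for the delocalized trace of the higher index on a complete spin manifold whose
scalar curvature is uniformly positive at infinity. We read the index off the
inverse of a Dirac operator with a mass term, and deduce the formula from a
commutator identity and a resolvent identity. Bounded geometry is not assumed.
We also show that the operator on the end must be taken invertible: under
Dirichlet boundary conditions the formula acquires an extra term, which we compute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we give a direct proof of the main theorem of Chen, Liu, Wang
and Yu \cite{CLWY}. Let $X$ be the universal cover, or any connected Galois
cover, of a complete even dimensional spin manifold. Let $G$ be the covering
group, assumed finitely generated, and let $D$ be the Dirac operator of $X$.
Suppose that the scalar curvature satisfies $\kappa\ge h_0>0$ on
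$C=X\setminus M$, where $M$ is a nonempty cocompact set. A \emph{cutoff
function} is a smooth invariant function $\psi:X\to[0,1]$ which is supported in
$C$ and equals $1$ outside a cocompact set.

To form a heat operator on $C$, one has to choose a closed realization $D_c$ of
$D|_C$. We allow the Dirichlet (Friedrichs) realization used in \cite{CLWY} and,
more generally, any \emph{admissible} one, meaning that $D_c^+$ is bounded below
and the heat kernel is integrable (Definition \ref{def:adm}). Let $\Pi$ be the
orthogonal projection onto $\ker D_c^-$, so that $D_c$ is invertible exactly when
$\Pi=0$.

\begin{Thm}\label{thm:main}
Let $g\ne e$ be an element of $G$ whose conjugacy class has polynomial growth. Then
\begin{equation}\label{eq:1}
\tr_g(\ind_G(D))=-\tfrac12\eta_{g,\infty}(D).
\end{equation}
For every admissible $D_c$ and every cutoff function $\psi$, the integral
\[
I(\psi)=\int_0^\infty\tr_g\big(e^{-sD_c^-D_c^+}D_c^-[D^+,\psi]\big)\,ds
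\]
converges absolutely, and
\begin{equation}\label{eq:2}
\tfrac12\eta_{g,\infty}(D)=I(\psi)-\tr_g(\psi\Pi).
\end{equation}
In particular, if $D_c$ is invertible, then
\begin{equation}\label{eq:3}
\tfrac12\eta_{g,\infty}(D)=\lim_{t\to0}\int_t^\infty
\tr_g\big(e^{-sD_c^-D_c^+}D_c^-[D^+,\psi]\big)\,ds,
\end{equation}
and the right hand side does not depend on $\psi$.
\end{Thm}

Here $\tr_g(\psi\Pi)$ stands for $\lim_j\tr_g((\psi-\psi_j)\Pi)$, where
$(\psi_j)$ is a \emph{receding sequence}: a sequence of cutoff functions with
uniformly bounded gradients whose supports eventually miss every cocompact set.
Such sequences exist by completeness. That the limit exists and is the same for
all of them is part of the assertion.

Equations \eqref{eq:1} and \eqref{eq:3}, with the independence of $\psi$, make up
\cite[Theorem 1.1]{CLWY}, in whose statement $D_c$ is invertible. This point
needs care. In \cite[Subsection 3.5]{CLWY}, the operator
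$(D_c^-D_c^+)^{-1}D_c^-$ is formed with the Friedrichs extension and is then used
as a two-sided inverse of $D_c^+$, whereas in general it is only a left inverse.
For that realization, both \eqref{eq:3} and the independence of $\psi$ are false,
already on $\R P^3\times\R$. The correct statement for it is \eqref{eq:2}, which
holds with no further hypothesis. Invertible admissible realizations always exist
once $M$ is large enough (Example \ref{ex:adm}). We make no claim about
realizations whose heat kernel is not integrable.

The higher index of an operator invertible at infinity goes back to Bunke
\cite{Bunke}; we use Roe's description \cite{Roe}. For a cylindrical end, its
delocalized trace is computed by Lott's delocalized eta invariant \cite{Lott}, as
shown by Piazza--Schick \cite{PS}, Xie--Yu \cite{XY} and Hochs--Wang--Wang
\cite{HWW1,HWW2}. The proof in \cite{CLWY} adapts the method of the last two
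papers. It glues an interior heat parametrix to the inverse of $D_c$ and compares
the remainders of two such parametrices by short time asymptotics. It takes from
\cite{HWW1,HWW2} the convergence of the traces of these remainders and of their
squares, as well as the link between those traces and $K$-theory. Hochs and Wang
\cite{HW} apply the same method to compact groups and warped product ends, with
Atiyah--Patodi--Singer boundary conditions.

Our proof uses none of these steps. Let $\gamma=e_+-e_-$ be the grading. We add a
cocompactly supported mass term, so that $B=D+\gamma\phi$ is invertible. Then the
higher index is represented by the idempotent
\[
Be_-B^{-1}=e_+-\phi B^{-1}.
\]
For $\psi$ supported away from $\phi$, the operators $\phi B^{-1}$ and
$[D^+,\psi]B^{-1}$ differ by a commutator and a bundle map, and $\tr_g$ vanishes
on both. A resolvent identity then replaces $B$ by $D_c$. All sums over $G$
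converge by the maximum principle.

Several ingredients are borrowed. The extension of delocalized traces to
pseudodifferential operators is due to Piazza, Schick and Zenobi \cite{PSZ}.
Higher indices in $\ell^1(G)$ were studied by Wang, Xie and Yu \cite{WXY}. The
heat kernel bound is the domination principle of Hess, Schrader and Uhlenbrock
\cite{HSU}, recently applied to positive scalar curvature by Ma, Wang, Xie, Yu
and Zhu \cite{MWXYZ}. Mass terms like ours are familiar from Callias type
arguments such as \cite{CZ}, and for constant $\phi$ the idempotent above is
essentially the graph projection of \cite{ENN}. The identity for a pair of
idempotents in Lemma \ref{lem:idem} is that of Avron, Seiler and Simon \cite{ASS}.

The paper is organized as follows. Section \ref{sec:prelim} sets up the
delocalized trace and proves the facts about it that we need. Section
\ref{sec:main} recalls the invariants at infinity and proves Theorem
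\ref{thm:main}. Section \ref{sec:dirichlet} shows that the last term of
\eqref{eq:2} cannot be dropped.

\section{Preliminary}\label{sec:prelim}

In this section, we collect the analytic tools. Let $S=S^+\oplus S^-$ be the
spinor bundle, let $e_\pm$ be the projections onto $S^\pm$, and write
$D^\pm=De_\pm$. A set is \emph{cocompact} if it is invariant with compact image in
$X/G$. We fix an open fundamental domain $\cF$, with boundary of measure zero,
which meets each cocompact set in a relatively compact set. All operators on $X$
are $G$-invariant unless the contrary is evident.

\subsection{Geometric $C^*$-algebras}\label{sub:alg}

In this subsection, we recall how $\tr_g$ is defined on $K$-theory. Let
$J=C^*(X,M)^G$ be the norm closure of the locally compact operators on $L^2(X,S)$
which have finite propagation and are supported within bounded distance of $M$.
Let $Y$ be a nonempty cocompact domain with smooth boundary, and put
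$F=\cF\cap Y^\circ$ and $H=L^2(F,S)$. The map
\[
T\mapsto\sum_{a\in G}T_a\,a,\qquad T_a=1_F\,Ta\,1_F,
\]
identifies the Roe algebra $C^*(Y)^G$ with $\mathcal K(H)\otimes C_r^*(G)$. The
inclusion $C^*(Y)^G\subset J$ is an isomorphism on $K$-theory.

Suppose that the conjugacy class $\cg$ has polynomial growth, and fix an
orthonormal basis of $H$. By \cite[Subsection 2.2]{XY}, there is a dense
subalgebra $\cA\subset\mathcal K(H)\otimes C^*_r(G)$, closed under holomorphic
functional calculus and containing all finite matrices over $\mathbb CG$, on which
$\tr_g(T)=\sum_{h\in\cg}\Tr(T_h)$ converges and is a trace. This defines $\tr_g$
on $K_0(J)\cong K_0(C_r^*(G))$.

\subsection{Summable operators}

In this subsection, we extend $\tr_g$ to operators whose kernels are singular on
the diagonal. Let $U\subset X$ be open and invariant. We identify the fibres of
$S$ at $x$ and $hx$ by means of $h$.

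\begin{Def}
An operator on $U$ is \emph{summable} if it is the sum of a properly supported
pseudodifferential operator and an operator with a smooth kernel $K$ such that
\[
\sum_{h\in G}\|K(\cdot,h\,\cdot)\|_{C^m(L\times L)}<\infty
\quad\text{for all $m$ and all compact }L\subset U.
\]
It is \emph{cocompactly supported} if its kernel is supported in $Y\times Y$ for
some cocompact $Y\subset U$.
\end{Def}

Summability is preserved by composition with a properly supported
pseudodifferential operator. Since $\ell^1(G)$ is closed under convolution, it is
also preserved by composition with a cocompactly supported summable operator.

Let $A$ be summable, with kernel supported in $Y\times U$ or in $U\times Y$ for a
cocompact $Y\subset U$. For $g\ne e$, put
\begin{equation}\label{eq:trg}
\tr_g(A)=\sum_{h\in\cg}\int_{\cF}\tr A(x,hx)\,dx .
\end{equation}
The action is free, so there is $\epsilon>0$ with $d(x,hx)>2\epsilon$ for all
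$x\in Y$ and $h\neq e$. Hence \eqref{eq:trg} involves only the smooth part of the
kernel and converges absolutely. It vanishes when $A$ has propagation at most
$2\epsilon$, and in particular on differential operators.

\begin{Lem}\label{lem:trace}
If $A$ and $A'$ are summable and $A'$ is cocompactly supported, then
$\tr_g(AA')=\tr_g(A'A)$.
\end{Lem}

\begin{proof}
Cutting $A$ off on both sides, away from the support of $A'$, changes neither
trace. So assume that both kernels are supported in $Y\times Y$. Split each
operator into a part of propagation less than $\epsilon$ and a part with smooth
kernel. The two products of the first parts have zero trace. We may therefore
assume that one of $A,A'$ has a smooth kernel.

Choose $\chi\in C_c^\infty(U)$ with $\sum_a\chi(a^{-1}x)^2=1$ near $Y$, and write
$A^a=\chi Aa\chi$. Then
\[
\tr_g(AA')=\sum_{h\in\cg}\Tr(\chi AA'h\chi)=\sum_{ab\in\cg}\Tr(A^aA'^b),
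\]
and summability makes the double sum absolutely convergent. Now
$\Tr(A^aA'^b)=\Tr(A'^bA^a)$, and $ab\in\cg$ if and only if $ba\in\cg$.
\end{proof}

\subsection{Heat kernels}

In this subsection, we show that the inverses we shall meet are summable. Let
$P=\nabla^*\nabla+\mathcal R$ on $U$, acting on sections of $S$ or $S^+$, where
$\mathcal R$ is a smooth symmetric endomorphism. Let $\Delta$ be an invariant
self-adjoint extension of $P|_{C_c^\infty(U)}$ with a positive lower bound. We
allow $\Delta$ to act on a Hilbert space larger than $L^2(U)$, and we use the same
symbol for an operator and its compression to $L^2(U)$. Let $k_s$ be the kernel of
$e^{-s\Delta}$ on $U\times U$. We call it \emph{integrable} if
\begin{equation}\label{eq:int}
\int_0^\infty\!\!\int_L\int_U|k_s(x,y)|\,dy\,dx\,ds<\infty
\quad\text{for all compact }L\subset U .
\end{equation}
Note that $|k_s(x,y)|=|k_s(y,x)|$.

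\begin{Lem}[cf.\ \cite{HSU}]\label{lem:max}
If $\mathcal R\ge\lambda>0$ and $\Delta$ is the Friedrichs extension, then
\[
\int_U|k_s(x,y)|\,dy\le\operatorname{rank}(S)\,e^{-\lambda s}
\quad\text{for all }x\in U .
\]
In particular, $k_s$ is integrable.
\end{Lem}

\begin{proof}
Let $u_s$ solve the Dirichlet heat equation of $P$ on a relatively compact smooth
domain in $U$, with $u_0$ smooth and compactly supported. Then
\[
(\partial_s+d^*d)|u_s|^2=-2|\nabla u_s|^2-2\langle\mathcal Ru_s,u_s\rangle
\le-2\lambda|u_s|^2 ,
\]
so $\sup|u_s|\le e^{-\lambda s}\sup|u_0|$ by the maximum principle. As the domains
exhaust $U$, these solutions converge in $L^2$ to $e^{-s\Delta}u_0$, which
therefore obeys the same bound. The claim follows by duality.
\end{proof}

\begin{Lem}\label{lem:heat}
If $k_s$ is integrable, then $\Delta^{-1}$ is summable of order $-2$. For every
cocompactly supported differential operator $c$ on $U$,
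\[
\int_0^\infty\tr_g(e^{-s\Delta}c)\,ds=\tr_g(\Delta^{-1}c),
\]
and the integral converges absolutely.
\end{Lem}

\begin{proof}
Put $k_s=0$ for $s\le0$. Since $e^{-s\Delta}\to1$ strongly as $s\to0$, the kernel
solves the parabolic equation $(2\partial_s+P_x+P^t_y)k=0$, in the sense of
distributions, on $\R\times\{x\ne y\}$. Take open sets $V\Subset V'\Subset U$. If
$V'\cap hV'=\emptyset$, interior parabolic regularity gives
\[
\sup_{i\le s\le i+1}\|k_s(\cdot,h\,\cdot)\|_{C^m(V\times V)}
\lesssim\int_{i-1}^{i+2}\!\!\int_{V'\times hV'}|k_s| ,
\]
with a constant independent of $i\ge0$ and, by invariance, of $h$. Summing and
using \eqref{eq:int}, we get
\begin{equation}\label{eq:sum}
\sum_{h:\,V'\cap hV'=\emptyset}\ \int_0^\infty
\|k_s(\cdot,h\,\cdot)\|_{C^m(V\times V)}\,ds<\infty .
\end{equation}
The operator $\Delta^{-1}=\int_0^\infty e^{-s\Delta}ds$ is a two-sided fundamental
solution of $P$. It therefore differs by a smooth kernel from a properly supported
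parametrix lifted from $U/G$. Only finitely many $h$ are omitted in
\eqref{eq:sum}, so $\Delta^{-1}$ is summable.

For the second claim, cover $\cF\cap\supp c$ by finitely many $V$ so small that
only $h=e$ is omitted, and apply Fubini's theorem.
\end{proof}

\subsection{The trace of an idempotent}

In this subsection, we compare \eqref{eq:trg} with the trace on $K$-theory.

\begin{Lem}\label{lem:idem}
Let $T$ be a cocompactly supported summable operator of order $-1$ on $X$, and
suppose that $p=e_+-T$ is idempotent. Then
$\tr_g([p]-[e_+])=-\tr_g(T)$.
\end{Lem}

\begin{proof}
Use the notation of Subsection \ref{sub:alg}, with $Y$ so large that $T$ is
supported in $Y\times Y$. Take a basis of $H$ consisting of homogeneous sections
in $C_c^\infty(F,S)$. Each $T_a$ is compact, and the submultiplicative norm
$\|T\|_1=\sum_a\|T_a\|$ is finite. So we can approximate $T$ in this norm by a
finite matrix $T'$ over $\mathbb CG$.

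Let $p'$ be the Riesz idempotent of $e_+-T'$ for the part of its spectrum near
$1$. If $T'$ is close enough to $T$, then $\|p'-p\|_1<1$ and
$[p']-[e_+]=[p]-[e_+]$ in $K_0(J)$. The operator $p'-e_+$ is a finite matrix over
$\ell^1(G)$, so it has a smooth summable kernel. It also belongs to $\cA$, which is
closed under holomorphic functional calculus. Hence
\[
\tr_g([p]-[e_+])=\tr_g(p'-e_+)=-\tr_g(T)+\tr_g(d),\qquad d=p'-p .
\]

It remains to see that $\tr_g(d)=0$. The operator $d^2$ commutes with $p$ and
$p'$, and $d-d^3=p'pp'-pp'p=[[d,p],pp']$. Thus
\[
d^{2k+1}-d^{2k+3}=\big[d^{2k}[d,p],\,pp'\big],
\]
and Lemma \ref{lem:trace} gives $\tr_g(d)=\tr_g(d^{2k+1})$ for all $k$. Fix
$N>\dim X$. Then $d^N$ is summable of order less than $-\dim X$, so the trace norms
$\|(d^N)_a\|_{\Tr}$ have a finite sum. Therefore
\[
|\tr_g(d^{N+l})|\le\|d\|_1^l\sum_a\|(d^N)_a\|_{\Tr}\longrightarrow0
\quad\text{as }l\to\infty. \qedhere
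\]
\end{proof}

\section{Secondary invariants at infinity}\label{sec:main}

In this section, we recall the invariants in Theorem \ref{thm:main} and prove the
theorem.

\subsection{Higher index}

In this subsection, we fix the definition and the sign of the higher index. Let
$b:\R\to[-1,1]$ be smooth and odd, with $b=1$ on $[\sqrt{h_0}/2,\infty)$. By
\cite[Lemmas 2.1 and 2.3]{Roe}, $b(D)$ is a multiplier of $J$, its class modulo
$J$ does not depend on $b$, and $b(D)^2-1\in J$. For an invertible multiplier $W$
of $J$ with $W-b(D)\in J$, put
\begin{equation}\label{eq:ind}
\ind_G(D)=[We_-W^{-1}]-[e_+]\in K_0(J).
\end{equation}
Two choices of $W$ differ by an invertible factor in $1+J$, so they give the same
class.

Write $b(D)=\left(\begin{smallmatrix}0&b_+\\ b_-&0\end{smallmatrix}\right)$ on
$S^+\oplus S^-$. The choice
\[
W=-\begin{pmatrix}1&b_+\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-b_-&1\end{pmatrix}
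\begin{pmatrix}1&b_+\\0&1\end{pmatrix}\gamma
\]
gives exactly the idempotent of \cite[Definition 3.1]{CLWY}. We follow the sign of
that definition, for which the index on a closed manifold is
$\dim\ker D^--\dim\ker D^+$. With the opposite convention, which is the one in the
parametrix formula of \cite[Subsection 3.5]{CLWY}, the right hand sides of
\eqref{eq:2} and \eqref{eq:3} change sign.

\subsection{Higher rho invariant and delocalized eta invariant at infinity}

In this subsection, we prove \eqref{eq:1}. For a cocompact domain $Y$, the
localization algebra $C^*_L(Y)^G$ is generated by the bounded uniformly continuous
paths $[0,\infty)\to C^*(Y)^G$ whose propagation tends to $0$. Evaluation at $0$
has kernel $C^*_{L,0}(Y)^G$ and gives a connecting map
\[
\partial:K_0(C_r^*(G))\to K_1(C^*_{L,0}(Y)^G).
\]
Xie and Yu \cite[Section 3]{XY} define a homomorphism
$\tau_g:K_1(C^*_{L,0}(Y)^G)\to\mathbb C$, compatible with enlarging $Y$. On a
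piecewise smooth path $u$ of invertibles in $1+\cA$ which equals $1$ at $t=0$ and
for large $t$, it is given by
\[
\tau_g(u)=\frac1{2\pi i}\int_0^\infty\tr_g(\dot uu^{-1})\,dt .
\]

The higher rho invariant at infinity is a class $\rho(D)$, supported on a distant
shell around $M$, which becomes $\partial\,\ind_G(D)$ on a larger domain
\cite[Subsection 3.3]{CLWY}. Such a class exists because $\partial$ is natural and
defined for every $Y$, and its value under $\tau_g$ involves no choice. Thus the
delocalized eta invariant at infinity is
\[
\eta_{g,\infty}(D)=2\tau_g(\rho(D))=2\tau_g(\partial\,\ind_G(D)).
\]

\begin{proof}[Proof of \eqref{eq:1}]
This is the computation of \cite[Lemma 3.9]{XY}. The group $K_0(C^*_r(G))$ is
generated by idempotents $q\in\cA$. The path $\max(1-t,0)\,q$ lifts $q$ to
$C^*_L(Y)^G$, so $\partial[q]$ is represented by $u(t)=e^{2\pi i\max(1-t,0)q}$.
Now $\dot uu^{-1}$ equals $-2\pi iq$ for $t<1$ and $0$ for $t>1$. Hence
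$\tau_g(\partial[q])=-\tr_g(q)$.
\end{proof}

\subsection{A formula for the higher index}

In this subsection, we compute the index by means of a mass term. Since $X/G$ is
complete, there is a smooth invariant function $\phi\ge0$ with cocompact support
such that
\[
\phi^2\ge\tfrac14(h_0-\kappa)\ \text{ on }M,\qquad
|d\phi|\le\tfrac18h_0\ \text{ on }X .
\]
We also take $\phi>0$ on $M$. The operator $B=D+\gamma\phi$ is self-adjoint on the
domain of $D$, with core $C_c^\infty(X,S)$. By the Lichnerowicz formula,
\[
B^2=\nabla^*\nabla+\mathcal R,\qquad
\mathcal R=\tfrac14\kappa+\phi^2-\gamma[D,\phi]\ge\tfrac18h_0 .
\]
So $B$ is invertible. By Lemmas \ref{lem:max} and \ref{lem:heat}, the operator
$B^{-1}=B\,B^{-2}$ is summable of order $-1$.

\begin{Prop}\label{prop:index}
We have $\ind_G(D)=[e_+-\phi B^{-1}]-[e_+]$ and
$\tr_g(\ind_G(D))=-\tr_g(\phi B^{-1})$.
\end{Prop}

\begin{proof}
Choose $b$ so that $m(x)=b(x)/x$ is positive on $\R$. Then $m(D)$ maps $L^2$
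bijectively onto the domain of $D$, so
\[
W=B\,m(D)=b(D)+\gamma\phi\,m(D)
\]
is bounded and invertible. Since $m\in C_0(\R)$, the operator $m(D)$ lies in the
Roe algebra of $X$, and $\phi\,m(D)\in J$. So we may use $W$ in \eqref{eq:ind}.
The operator $m(D)$ is even and $Be_-=e_+B-\phi$, whence
\[
We_-W^{-1}=Be_-B^{-1}=e_+-\phi B^{-1}.
\]

Let $\theta$ be a smooth invariant function with cocompact support and
$\theta\phi=\phi$. For $t\in[0,1]$, the function $\theta_t=\theta+t(1-\theta)$
commutes with $e_+$ and satisfies $\theta_t\phi=\phi$. Hence
$e_+-\phi B^{-1}\theta_t$ is a path of idempotents in $e_++J$. Apply Lemma
\ref{lem:idem} at $t=0$, and note that
$\tr_g(\phi B^{-1}\theta)=\tr_g(\phi B^{-1})$.
\end{proof}

\begin{Prop}\label{prop:flux}
If the cutoff function $\psi$ is supported outside $\supp\phi$, then
\[
\tfrac12\eta_{g,\infty}(D)=\tr_g([D^+,\psi]B^{-1}).
\]
\end{Prop}

\begin{proof}
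Put $\theta=1-\psi$. Since $\theta\phi=\phi$, we have
$B\theta e_+-\theta e_-B=\phi-[D^+,\psi]$. Thus
\[
\phi B^{-1}-[D^+,\psi]B^{-1}=(B\theta e_+)B^{-1}-\theta e_- .
\]
By Lemma \ref{lem:trace}, the right hand side has the same trace as the bundle map
$\theta e_+-\theta e_-$, namely $0$. Now use Proposition \ref{prop:index} and
\eqref{eq:1}.
\end{proof}

\subsection{Formula for the delocalized eta invariant at infinity}

In this subsection, we pass from $B$ to $D_c$ and finish the proof.

\begin{Def}\label{def:adm}
Let $\cH^\pm$ be unitary representations of $G$ containing $L^2(C,S^\pm)$. Let
$D_c^+:\cH^+\to\cH^-$ be a closed, densely defined, invariant operator with
adjoint $D_c^-$, such that $D_c^\pm=D^\pm$ on $C_c^\infty(C,S^\pm)$. We call $D_c$
an \emph{admissible realization} if $\Delta=D_c^-D_c^+$ has a positive lower bound
and its heat kernel on $C$ is integrable in the sense of \eqref{eq:int}.
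\end{Def}

\begin{Ex}\label{ex:adm}
By Lemma \ref{lem:max}, each of the following is admissible.
\begin{enumerate}
\item The Dirichlet realization. Here $D_c^+$ is the closure of $D^+$ on
$C_c^\infty(C,S^+)$, and $\Delta$ is the Friedrichs extension.
\item The Dirac operator of a complete spin $G$-manifold with uniformly positive
scalar curvature which contains $C$ as an open subset. An example is the full
cylinder used in \cite{HWW1,HWW2}. This realization is invertible.
\item After enlarging $M$ to $\supp\phi$, the operator $D_c^\pm=B$ on
$\cH^\pm=L^2(X,S)$. This realization is invertible and exists for every $X$.
\end{enumerate}
\end{Ex}

Fix an admissible $D_c$. The operator $\Delta^{-1}D_c^-$ extends to a bounded
operator $Q$, which inverts $D_c^+$ on its closed range and vanishes on
$\ker D_c^-$. In other words,
\begin{equation}\label{eq:Q}
QD_c^+=1,\qquad D_c^+Q=1-\Pi .
\end{equation}
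By Lemma \ref{lem:heat}, $Q$ is summable on $C$, the integral $I(\psi)$ converges
absolutely, and
\[
I(\psi)=\tr_g(Q[D^+,\psi])=\tr_g([D^+,\psi]Q).
\]
Two lemmas remain.

\begin{Lem}\label{lem:var}
For any cutoff functions $\psi$ and $\psi'$, we have
$I(\psi)-I(\psi')=\tr_g((\psi-\psi')\Pi)$.
\end{Lem}

\begin{proof}
The function $f=\psi-\psi'$ has cocompact support in $C$. By Lemma
\ref{lem:trace} and \eqref{eq:Q},
\[
\tr_g(Q[D^+,f])=\tr_g(QD^+f)-\tr_g(fD^+Q)=\tr_g(fe_+)-\tr_g(fe_--f\Pi)=\tr_g(f\Pi).
\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:lim}
For every receding sequence, $I(\psi_j)\to\frac12\eta_{g,\infty}(D)$.
\end{Lem}

\begin{proof}
Fix a cutoff function $\psi$ supported outside $\supp\phi$. Put $c=[D^+,\psi]$,
$c_j=[D^+,\psi_j]$ and $Q'=e_+B^{-1}e_-$.

For $w\in C_c^\infty(C,S^-)$, the section $u=Q'w$ is smooth and square integrable,
and $D^+u=w$ outside $\supp\phi$. So $D^+(\psi u)=cu+\psi w$ is square integrable.
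As $X$ is complete, $\psi u$ is a graph norm limit of elements of
$C_c^\infty(C,S^+)$, and hence lies in the domain of $D_c^+$. Applying $Q$, we
obtain the resolvent identity
\[
\psi Q'-Q\psi=QcQ'\quad\text{on }C .
\]
For large $j$, we have $\psi=1$ near $\supp\psi_j$. Multiply the identity by $c_j$
and take traces. By Proposition \ref{prop:flux}, applied to $\psi_j$,
\[
\tfrac12\eta_{g,\infty}(D)-I(\psi_j)=\tr_g(c_jQcQ').
\]
The $c_j$ are uniformly bounded, so the modulus of this trace is at most a
constant times
\begin{equation}\label{eq:bound}
\int_{\cF\cap\supp c_j}\int_{\supp c}|Q(x,y)|\sum_{h\in G}|Q'(y,hx)|\,dy\,dx .
\end{equation}

Choose $r>0$ so that, for every $y\in\supp c$, the closed balls $O_{hy}$ of radius
$r$ about the points $hy$ are disjoint and lie in $C$. For large $j$ they miss
$\supp c_j$. For $x\in\supp c_j$, the kernels $\Delta^{-1}(x,z)$ and $B^{-2}(z,x)$
then solve elliptic equations in $z$ on these balls. Interior estimates, which are
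uniform by cocompactness, give
\[
|Q(x,y)|\lesssim\int_{O_y}|\Delta^{-1}(x,z)|\,dz,\qquad
|Q'(y,x)|\lesssim\int_{O_y}|B^{-2}(z,x)|\,dz .
\]
By the second estimate, invariance and Lemma \ref{lem:max},
\[
\sum_h|Q'(y,hx)|\lesssim\int_X|B^{-2}(z,x)|\,dz\lesssim1 .
\]
Use invariance to move the restriction to $\cF$ in \eqref{eq:bound} from $x$ to
$y$. The first estimate then bounds \eqref{eq:bound} by a constant times
\[
\int_{\supp c_j}\int_L|\Delta^{-1}(x,z)|\,dz\,dx
\]
for a fixed compact set $L\subset C$. By \eqref{eq:int} the integrand is integrable
on $C\times L$, so this tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have proved \eqref{eq:1} and the absolute convergence of $I(\psi)$. By Lemmas
\ref{lem:var} and \ref{lem:lim},
\[
\tr_g((\psi-\psi_j)\Pi)=I(\psi)-I(\psi_j)\longrightarrow
I(\psi)-\tfrac12\eta_{g,\infty}(D)
\]
for every receding sequence. This is \eqref{eq:2}. If $D_c$ is invertible, then
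$\Pi=0$, and we obtain \eqref{eq:3} for every $\psi$.
\end{proof}

\begin{Rem}
Polynomial growth served only to define $\tr_g$ and $\tau_g$ on $K$-theory. For any
$G$, the idempotent $p'$ in Lemma \ref{lem:idem} lifts $\ind_G(D)$ to
$K_0(\ell^1(G))$. For every $g\ne e$, the argument shows that the delocalized trace
of this lift is $-I(\psi)+\tr_g(\psi\Pi)$. For cylindrical ends, a lift to
$\ell^1(G)$ was obtained in \cite{WXY} when the scalar curvature is large compared
with the growth rate of $G$.
\end{Rem}

\section{The Dirichlet realization}\label{sec:dirichlet}

In this section, we show that invertibility is needed for \eqref{eq:3}. Let
$X=S^3\times\R$, with $S^3$ the unit sphere, and let $G=\{e,g\}$ act by the
antipodal map. The quotient $\R P^3\times\R$ is spin, and has bounded geometry and
uniformly positive scalar curvature. Take $M=S^3\times[-1,0]$.

\begin{Prop}
For the Dirichlet realization in this example, $I(\psi)$ depends on $\psi$. In
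particular, \eqref{eq:3} fails for some cutoff function.
\end{Prop}

\begin{proof}
On the end $S^3\times(0,\infty)$, with coordinate $u$ and a suitable orientation of
$S^3$, we can write $D^-=\partial_u+D_{S^3}$. Let $E_\lambda$ denote the
eigenspaces of $D_{S^3}$. The operator $D_c^-$ is the maximal extension of $D^-$.
So its kernel on this end has the orthonormal basis
$\sqrt{2\lambda}\,e^{-\lambda u}v$, where $\lambda>0$ and $v$ runs through an
orthonormal basis of $E_\lambda$. For $f\in C_c^\infty(0,\infty)$, it follows that
\[
\tr_g(f\Pi)=\sum_{\lambda>0}\tr(g|_{E_\lambda})
\int_0^\infty\lambda e^{-2\lambda u}f(u)\,du .
\]
The positive eigenvalues are $\frac32+k$ for $k\ge0$, with multiplicity
$(k+1)(k+2)$, and $g$ acts on each eigenspace by a sign \cite{Baer}.

Fix $f\ne0$ with values in $[0,1]$, and put $f_R(u)=f(u-R)$. Then
\[
\tr_g(f_R\Pi)=\pm ae^{-3R}+O(e^{-5R})\quad\text{for some }a>0,
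\]
which is nonzero for large $R$. Choose a cutoff function $\psi$ equal to $1$ on
$\supp f_R$. Then $\psi-f_R$ is also a cutoff function, and
$I(\psi)\ne I(\psi-f_R)$ by Lemma \ref{lem:var}.
\end{proof}

\end{document}
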